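\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue}]{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{{\rm H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceqq}{\coloneqq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Decay and dissipation laws for the primitive equations]{The decay and dissipation laws of turbulence for the axisymmetric 3D primitive equations}
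\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth, unforced, axisymmetric and swirl-free solution of the viscous primitive equations in a cylinder of radius $L$ has root mean square velocity at most $10L/t$. The bound depends neither on the initial datum nor on the viscosities, and its order is sharp. In particular, all of the energy is dissipated at a rate that survives the inviscid limit. For any nonzero smooth steady force of the same symmetry that increases with height, we then prove the zeroth law of turbulence in two-sided form: at large Grashof number, the long-time averages of every solution in this class satisfy $cU^3/L\leq \eps\leq CU^3/L$. In an annulus, we obtain viscosity-independent energy bounds that also allow for swirl, rotation and buoyancy.
\end{abstract}

\maketitle

\section{Introduction}

Large-scale motions of the ocean and the atmosphere are commonly modelled by the primitive equations. They arise from the Navier--Stokes equations in a shallow domain, where the vertical momentum balance reduces to the hydrostatic one \cite{AG01,LT19}.

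In this paper we determine how fast their axisymmetric solutions lose energy when the viscosity is small. We work on the cylinder $\O\ceqq\{x_\h\in\R^2:|x_\h|<1\}\times(0,1)$. The simplest system covered by our results is
\begin{equation}\label{eq:intro}
\left\{
\begin{aligned}
&\partial_t v-\nu\Delta v+(v\cdot\nabla_\h)v+w\,\partial_z v+\nabla_\h P=f,\\
&\partial_zP=0,\qquad \nabla_\h\cdot v+\partial_z w=0,\\
&v(0)=v_0.
\end{aligned}
\right.
\end{equation}
Here $v\in\R^2$ and $w\in\R$ are the horizontal and the vertical velocity, $P$ is the pressure, $f$ is a body force, $\nu>0$ is the viscosity, and $\nabla_\h$ is the gradient in $x_\h$. With $n$ the outer normal, the boundary conditions are
\begin{equation}\label{eq:bc}
\begin{aligned}
\partial_zv=0,\quad w=0\qquad&\text{on }\{z=0\}\cup\{z=1\},\\
v\cdot n=0,\quad \partial_nv\times n=0\qquad&\text{on }\{|x_\h|=1\}.
\end{aligned}
\end{equation}

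Weak solutions of the primitive equations were constructed by Lions, Temam and Wang \cite{LTW92}. Cao and Titi \cite{CT07} proved that strong solutions are global under the conditions \eqref{eq:bc}, see also \cite{KZ07} for other boundary conditions. The primitive equations are thus a three-dimensional incompressible model in which the limit $\nu\downarrow0$ can be studied on unique, regular solutions.

\subsection{Motivation and the dissipation law}
A turbulent flow with typical speed $U$ and size $L$ is observed to dissipate energy at a rate
\begin{equation}\label{eq:law}
\eps\approx U^3/L
\end{equation}
per unit mass, however small the viscosity. This law goes back to Taylor \cite{T35}. It underlies Kolmogorov's theory and is known as the zeroth law of turbulence, see \cite{F95}. It makes two predictions.

Without forcing, \eqref{eq:law} reads $\frac{\mathrm{d}}{\mathrm{d}t}U^2\approx-U^3/L$. In a container, $L$ cannot grow indefinitely. Hence $U\approx L/t$, and the energy should decay like $t^{-2}$, with no memory of the initial amplitude or of the viscosity, see \cite{SS00}.

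Under a steady force of size $F$, the dissipation balances the injected power. One then expects $U\approx(FL)^{1/2}$ and $\eps\approx F^{3/2}L^{1/2}$.

For the Navier--Stokes equations, Doering and Foias \cite{DF02} proved the upper half of \eqref{eq:law}, in the form $\eps\leq c_1\nu U^2/L^2+c_2U^3/L$. A matching lower bound for a fixed smooth force is a well-known open problem, see e.g.\ \cite[Question 1.2]{P26}.

We prove both predictions for the primitive equations in the class of \emph{radial} flows. These are the flows that are axisymmetric and have no swirl, so that $v$ is parallel to $x_\h$. Let $\|\cdot\|$ denote the root mean square over $\O$, and put
\[
U_T^2\ceqq\frac1T\int_0^T\|v\|^2\dd t,\qquad \eps_T\ceqq\frac1T\int_0^T\nu\|\nabla v\|^2\dd t .
\]
The following statement is contained in Theorems \ref{th:decay} and \ref{th:zeroth}.

\begin{theorem}[Decay law and zeroth law]\label{th:intro}
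Let $v_0$ be a radial datum as in Assumption \ref{ass:data}, and let $v$ be the strong solution of \eqref{eq:intro}--\eqref{eq:bc}.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $f=0$, then
\[
\|v(t)\|\leq\frac{10}{t}\qquad\text{for all }t>0\text{ and all }\nu>0 .
\]
\item If $f=-\cos(\pi z)\,x_\h$, then there are absolute constants $c,\nu_0>0$ such that, for every $\nu\in(0,\nu_0]$ and all sufficiently large $T$,
\[
c\leq U_T\leq2,\qquad c\leq\eps_T\leq2 .
\]
\end{enumerate}
\end{theorem}

By the energy identity, the first part implies
\begin{equation}\label{eq:total}
\nu\int_0^T\|\nabla v\|^2\dd t\geq\frac12\|v_0\|^2-\frac{50}{T^2}\qquad\text{for all }\nu,T>0 .
\end{equation}
Thus every nonzero radial datum dissipates anomalously, and as $T\to\infty$ the anomaly accounts for all of its energy.

A few comments on the scope of the theorem are needed. The datum and the force are smooth and may be kept fixed as $\nu\downarrow0$, and no subsequence of viscosities is selected. For radial flows, the lateral conditions in \eqref{eq:bc} amount to impermeability, which the inviscid equations impose as well.

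Some restriction on the data is necessary. Indeed, a circular vortex that does not depend on $z$ solves a linear heat equation, so it obeys no bound like the first one. The proofs use the hydrostatic balance in an essential way, and we make no claim about the Navier--Stokes equations.

\subsection{Related literature}
For the Burgers equation, a $1/t$ bound that is uniform in the datum and the viscosity follows from Oleinik's inequality \cite{O57}. The analogue of \eqref{eq:law} is known for that equation \cite{BK21} and for the dyadic model \cite{CF09}.

For the 3D Navier--Stokes equations, anomalous dissipation on a finite time interval was obtained by Bru\`e and De Lellis \cite{BD23}, and for long-time averages by Cheskidov \cite{C23}. Recent developments include \cite{CP26,L26}. These works construct particular solutions, driven by forces that depend on time and on the viscosity.

The inviscid primitive equations can form singularities in finite time \cite{CINT15,W15}. They also have weak solutions that do not conserve energy \cite{CM17}, and Onsager-type conditions for conservation are given in \cite{BMT23}. None of this decides whether viscous solutions dissipate in the limit.

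The closest result that we know of is the recent preprint \cite{AD26}, on the unforced primitive equations with horizontal viscosity. It shows, for a large class of data, that there is anomalous dissipation of energy \emph{or} of enstrophy, through a singularity at the boundary. For radial data, \eqref{eq:total} gives the dissipation of energy itself, with its amount and an explicit rate. We are not aware of a published decay bound for an incompressible fluid model that is uniform in both the datum and the viscosity. The same goes for a two-sided form of \eqref{eq:law} with a fixed smooth steady body force.

\subsection{Strategy and novelties}
Two things have to be excluded:
\begin{itemize}
\item storage of energy in a long-lived, almost inviscid flow;
\item a response to the force that absorbs almost no power.
\end{itemize}

\textbf{Storage of energy.} The energy identity gives decay only on the viscous time scale. We therefore monitor a different quantity. Write $r=|x_\h|$, let $u$ be the radial component of $v$, and let
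\[
m(t,r)\ceqq\max_{z\in[0,1]}\big(-u(t,r,z)\big)
\]
be the speed of the fastest inflow in a vertical column. The vertical velocity, for which there is no uniform bound, drops out of the equation at the extremal height. As in \cite{CT07}, the pressure is found by averaging in $z$. For $f=0$ this gives a Burgers-type inequality,
\[
\partial_tm-m\,\partial_rm+\frac1r\partial_r\Big(r\int_0^1u^2\dd z\Big)\leq\nu\Big(\partial_r^2m+\frac1r\partial_rm-\frac m{r^2}\Big).
\]
We test it with the weight $r^{1/2}$. Since this weight increases, the Burgers term is coercive. Since it increases more slowly than $r$, the pressure term is coercive too, and it controls the whole kinetic energy. The viscous term has a favourable sign. The outcome is a Riccati inequality that contains no viscosity.

This inequality is the main new ingredient. Following a spatial extremum in time is a familiar device in wave breaking \cite{CE98}, and the radial multiplier is in the spirit of Morawetz \cite{M68}.

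\textbf{Absorbed power.} If the force increases with height, then its power is a positively weighted integral of $\Gamma\ceqq\partial_zu/r$. This function solves a transport-diffusion equation with a nonnegative source. It is the hydrostatic counterpart of the relative vorticity used in \cite{UY68}.

We show that $\Gamma$ cannot be small on most of the region where it is produced. The difficulty is again $w$, which may be of size $\nu^{-1/2}$ and could carry $\Gamma$ to the lids. We control this flux by the dissipation, using a cutoff of thickness $\nu$ as in the background method \cite{DC92}.

\section{Preliminaries, assumptions and main results}\label{sec:prelim}

From now on the horizontal and vertical viscosities $\nu,\mu>0$ may differ. We consider
\begin{equation}\label{eq:PE}
\left\{
\begin{aligned}
&\partial_t v-\nu\Delta_\h v-\mu\partial_z^2v+(v\cdot\nabla_\h)v+w\,\partial_z v+\nabla_\h P=f,\\
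&\partial_zP=0,\qquad \nabla_\h\cdot v+\partial_z w=0,\qquad v(0)=v_0,
\end{aligned}
\right.
\end{equation}
on $\O$, with the boundary conditions \eqref{eq:bc}.

\subsection{Notation}
We write $r=|x_\h|$, $e_r=x_\h/r$ and $\xi_\pm=\max\{\pm\xi,0\}$. Vertical averages and time averages are denoted by
\[
\overline\psi\ceqq\int_0^1\psi\dd z,\qquad\langle\psi\rangle_T\ceqq\frac1T\int_0^T\psi\dd t .
\]
The norm $\|\cdot\|$ and the inner product $(\cdot,\cdot)$ are those of $L^2$ for the Lebesgue measure normalized to total mass one. For axisymmetric functions on $\O$, this measure is $\mathrm{d}\lambda=2r\dd r\dd z$ on $(0,1)^2$. The supremum norm is $\|\cdot\|_\infty$. Finally,
\[
\D\ceqq\nu\|\nabla_\h v\|^2+\mu\|\partial_zv\|^2,\qquad U_T\ceqq\langle\|v\|^2\rangle_T^{1/2},\qquad\eps_T\ceqq\langle\D\rangle_T .
\]

\subsection{Radial reformulation and solution notion}
A \emph{radial field} is a vector field $\alpha(|x_\h|^2,z)\,x_\h$, where $\alpha\in C^\infty([0,1]\times\R)$ is even and $2$-periodic in $z$ and satisfies $\overline\alpha=0$.

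\begin{assumption}\label{ass:data}
The following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The datum $v_0$ is a radial field that vanishes for $r=1$.
\item The force $f=g(t,r,z)e_r$ is a radial field for each $t$, whose profile $\alpha$ is also smooth in $t\in[0,\infty)$. Moreover, $F\ceqq\sup_{t\geq0}\|f(t)\|_\infty<\infty$.
\end{enumerate}
\end{assumption}

For the datum, the condition $\overline\alpha=0$ is forced by incompressibility. For the force it is no restriction, because $\overline g\,e_r$ is a horizontal gradient.

\begin{definition}
A \emph{strong solution} is a field
\[
v\in L^2_{\rm loc}([0,\infty);H^2(\O))\cap H^1_{\rm loc}([0,\infty);L^2(\O))
\]
that satisfies \eqref{eq:PE} and \eqref{eq:bc}, with $w=-\int_0^z\nabla_\h\cdot v\dd z'$ and some pressure $P$.
\end{definition}

Global well-posedness for the primitive equations is due to \cite{CT07}. For radial data it has a short direct proof, which also gives the regularity used below. We include it in Appendix \ref{app}.

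\begin{proposition}\label{prop:wp}
Under Assumption \ref{ass:data}, there is a unique strong solution. It has the form $v=u(t,r,z)e_r$. The function $u/r$ is smooth on $(0,\infty)\times[0,1]^2$ and belongs to $C([0,\infty);C^1([0,1]^2))$.
\end{proposition}

With $\LL\ceqq\partial_r^2+r^{-1}\partial_r-r^{-2}$, the equations for $u$ are
\begin{equation}\label{eq:radial}
\partial_tu+u\,\partial_ru+w\,\partial_zu+\partial_rP=\nu\LL u+\mu\partial_z^2u+g,\qquad
\partial_r(ru)+r\,\partial_zw=0,
\end{equation}
where $P=P(t,r)$. Testing \eqref{eq:PE} with $v$ gives the energy identity
\begin{equation}\label{eq:energy}
\frac12\frac{\mathrm{d}}{\mathrm{d}t}\|v\|^2+\D=(f,v).
\end{equation}
We will also use that, for each $\gamma>0$, the equations are invariant under
\begin{equation}\label{eq:scaling}
\big(v(t),f(t),\nu,\mu\big)\mapsto\big(\gamma v(\gamma t),\gamma^2f(\gamma t),\gamma\nu,\gamma\mu\big).
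\end{equation}

Our first main result is the decay law.

\begin{theorem}[Universal decay]\label{th:decay}
Let Assumption \ref{ass:data} hold. Then, for all $\nu,\mu>0$ and $t>0$,
\begin{equation}\label{eq:decay}
\|v(t)\|\leq\max\Big\{\frac{10}t,\,5\sqrt F\Big\}.
\end{equation}
Conversely, for each $\rho>0$ there is $c>0$ with the following property. If $t>0$, $\nu t\leq c$ and $\mu\leq\rho\nu$, then some unforced radial solution satisfies $\|v(t)\|\geq c/t$.
\end{theorem}

The lower bound on the dissipation requires a condition on the shape of the force.

\begin{assumption}\label{ass:shape}
The field $f_0=g_0(r,z)e_r$ is radial, does not depend on time, and satisfies $\|f_0\|_\infty=1$ and $\partial_zg_0\geq0$ on $(0,1)^2$.
\end{assumption}

Such a force pushes the fluid outward near the top and inward near the bottom. It may be supported in an arbitrarily thin ring, away from the axis and from the lateral wall.

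\begin{theorem}[Zeroth law]\label{th:zeroth}
Let $f_0$ satisfy Assumption \ref{ass:shape} and let $\rho>0$. There are constants $c,\nu_0>0$, depending only on $f_0$ and $\rho$, for which the following holds. Suppose that
\[
f=Ff_0,\qquad 0<\nu\leq\nu_0\sqrt F,\qquad0<\mu\leq\rho\nu .
\]
Then for every $v_0$ as in Assumption \ref{ass:data} there is $T_0$ such that, for all $T\geq T_0/\sqrt F$,
\begin{equation}\label{eq:zeroth}
cF^{1/2}\leq U_T\leq2F^{1/2},\qquad cF^{3/2}\leq\eps_T\leq2F^{3/2}.
\end{equation}
In particular, $\frac c8U_T^3\leq\eps_T\leq\frac2{c^3}U_T^3$. If $v_0=0$, then $T_0$ depends only on $f_0$ and $\rho$.
\end{theorem}

\begin{remark}[Physical units]
A cylinder of radius $L$ and depth $h$ is reduced to $\O$ by dividing $x_\h$ and $t$ by $L$, and $z$ by $h$. This replaces $(\nu,\mu,F)$ by $(\nu/L,\mu L/h^2,FL)$. Hence \eqref{eq:decay} becomes
\[
\|v(t)\|\leq\max\big\{10L/t,\,5\sqrt{FL}\big\}.
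\]
Theorem \ref{th:zeroth} applies when $\mu L^2/h^2\leq\rho\nu$ and the Grashof number $\mathrm{Gr}=FL^3/\nu^2$ is at least $\nu_0^{-2}$. It shows that $\eps_T$ is comparable to $U_T^3/L$, and that the Reynolds number $U_TL/\nu$ is comparable to $\mathrm{Gr}^{1/2}$.
\end{remark}

\subsection{The case of swirl, rotation and buoyancy}
Fix $a\in(0,1)$ and let $\O_a\ceqq\{a<|x_\h|<1\}\times(0,1)$. On this annular basin we consider the full system
\begin{equation}\label{eq:full}
\left\{
\begin{aligned}
&\partial_t v-\nu\Delta_\h v-\mu\partial_z^2v+(v\cdot\nabla_\h)v+w\,\partial_z v+kv^\perp+\nabla_\h P=f,\\
&\partial_t\theta-\kappa\Delta\theta+v\cdot\nabla_\h\theta+w\,\partial_z\theta=Q,\\
&\partial_zP+\theta=0,\qquad\nabla_\h\cdot v+\partial_zw=0 .
\end{aligned}
\right.
\end{equation}
Here $\theta$ is the temperature, $k\in\R$ is the Coriolis parameter, $v^\perp=(-v_2,v_1)$ and $\kappa>0$. The force $f=g(t,r,z)e_r$ is continuous and bounded by $F$. The heat source $Q(r,z)$ is continuous and has mean zero on $\O_a$. We impose $\partial_zv=0$ and $w=0$ on the lids, $v=0$ on both lateral walls, and $\partial_n\theta=0$ on the whole boundary.

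By an \emph{axisymmetric classical solution} we mean one with $v=ue_r+se_r^\perp$, where $u,s,w,\theta,P$ are functions of $(t,r,z)$. We require $v$ and $\theta$ to be continuous on $[0,\infty)\times\overline{\O_a}$, and to be $C^1$ in time and $C^2$ in space on $(0,\infty)\times\overline{\O_a}$. The next result is an a priori estimate for such solutions.

\begin{theorem}\label{th:full}
There is a constant $C_a$, depending only on $a$, such that every axisymmetric classical solution of \eqref{eq:full} with $\nu,\mu>0$ satisfies
\[
\limsup_{T\to\infty}U_T^2\leq C_a\Big(F+k^2+\frac{\|Q\|}\kappa\Big).
\]
If $f=0$ and $\theta=0$, then also $\|v(t)\|\leq C_a\big(t^{-1}+|k|+\|s(0)\|_\infty\big)$ for all $t>0$.
\end{theorem}

\section{Proof of the main results -- case of radial flows}\label{sec:main}

In this section we derive Theorems \ref{th:decay} and \ref{th:zeroth} from two propositions, which are proved in Sections \ref{sec:inflow} and \ref{sec:shear}. The first one is stated so that it also covers the annulus.

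\begin{proposition}[The fastest inflow]\label{prop:inflow}
Let $a\in[0,1)$ and $\nu,\mu\geq0$. On $(0,\infty)\times[a,1]\times[0,1]$, let $g$ be continuous, and let $u$ be $C^1$ in $t$ and $C^2$ in $(r,z)$. Suppose that \eqref{eq:radial} holds for $a<r<1$ with a pressure independent of $z$, and that
\[
u=0\ \text{ for }r\in\{a,1\},\qquad w=\mu\,\partial_zu=0\ \text{ for }z\in\{0,1\}.
\]
Put
\[
m\ceqq\max_z(-u),\qquad G\ceqq\max_z(\overline g-g),\qquad I(t)\ceqq\int_a^1r^{1/2}m\dd r .
\]
Then $I$ is nonnegative and locally Lipschitz on $(0,\infty)$, and for almost every $t$,
\begin{equation}\label{eq:riccati}
I'+\frac58I^2+\frac12\int_a^1r^{-1/2}\,\overline{u^2}\dd r\leq\int_a^1r^{1/2}G\dd r .
\end{equation}
If the right-hand side is at most a constant $\beta\geq0$ at all times, then
\begin{equation}\label{eq:Ibound}
I(t)\leq\frac8{5t}+\Big(\frac{8\beta}5\Big)^{1/2},\qquad t>0 .
\end{equation}
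\end{proposition}

For the second proposition, we introduce
\[
\Gamma\ceqq\frac{\partial_zu}r,\qquad\sigma\ceqq\frac{\partial_zg}r,\qquad H\ceqq1+\|v\|+\D^{1/2},\qquad b(\xi)\ceqq\log(1+e^{1-\xi}).
\]
The function $b$ is convex and decreasing, and it tends to $0$ at $+\infty$. Moreover,
\begin{equation}\label{eq:b}
0\leq b(\xi)\leq2+\xi_-\ \text{ for }\xi\in\R,\qquad b(\xi)\geq\tfrac12\ \text{ and }\ b'(\xi)\leq-\tfrac12\ \text{ for }\xi\leq1 .
\end{equation}
Given a closed rectangle $R\subset(0,1)^2$ and $\delta>0$, we write $E_\delta(t)\ceqq R\cap\{\Gamma(t)\leq\delta\}$.

\begin{proposition}[The vertical shear]\label{prop:shear}
Let Assumption \ref{ass:data} hold, and suppose that $\sigma\geq0$ on $(0,1)^2$ at all times. Then
\begin{equation}\label{eq:negative}
\|\Gamma_-(t)\|\leq e^{-\pi^2\mu t}\|\Gamma_-(0)\|,\qquad t\geq0 .
\end{equation}
Moreover, for each $R$ and $\rho>0$ there are $\nu_0>0$ and $C\geq1$, depending only on $R$ and $\rho$, such that for $\nu\leq\nu_0$, $\mu\leq\rho\nu$ and all $\delta,T>0$,
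\begin{equation}\label{eq:shear}
\frac12\lambda(E_\delta(T))+\frac1{2\delta}\int_0^T\!\!\int_{E_\delta(t)}\sigma\dd\lambda\dd t
\leq\int b\Big(\frac{\Gamma(0)}\delta\Big)\dd\lambda+C\int_0^TH\Big(1+\frac{\|\Gamma_-\|}{\delta\sqrt\nu}\Big)\dd t .
\end{equation}
\end{proposition}

The following lemma converts shear into power.

\begin{lemma}\label{lem:power}
Let $f_0$ satisfy Assumption \ref{ass:shape}. There are $c_0>0$ and a closed rectangle $R\subset(0,1)^2$ with $\lambda(R)>0$, both depending only on $f_0$, such that $\partial_zg_0/r\geq c_0$ on $R$ and, for every radial solution and all $\delta>0$,
\begin{equation}\label{eq:power}
(f_0,v(t))\geq c_0\delta\big(\lambda(R)-\lambda(E_\delta(t))\big)-\|\Gamma_-(t)\| .
\end{equation}
\end{lemma}

\begin{proof}
Since $\overline{g_0}=0$ and $g_0\not\equiv0$, there is a rectangle $R$ of positive measure on which $\partial_zg_0>0$. The function $\Phi\ceqq-\int_0^zg_0\dd z'$ is concave in $z$ and vanishes at $z=0$ and $z=1$. Therefore $0\leq\Phi\leq1$, and $\Phi>0$ on $R$. Choose $c_0$ so that $\partial_zg_0/r\geq c_0$ and $r\Phi\geq c_0$ on $R$. An integration by parts in $z$ gives
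\[
(f_0,v)=\int g_0u\dd\lambda=\int r\Phi\,\Gamma\dd\lambda\geq\int_{R\setminus E_\delta}r\Phi\,\Gamma\dd\lambda-\int\Gamma_-\dd\lambda ,
\]
and \eqref{eq:power} follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:decay}}]
\emph{The upper bound.} We apply Proposition \ref{prop:inflow} with $a=0$. Here $G\leq F$, because $\overline g=0$. Also,
\[
\|v\|^2=2\int_0^1r\,\overline{u^2}\dd r\leq2\int_0^1r^{-1/2}\,\overline{u^2}\dd r .
\]
Hence
\begin{equation}\label{eq:main}
I'+\frac58I^2+\frac14\|v\|^2\leq\frac23F .
\end{equation}
Fix $t>0$, and let $S\ceqq\max\{2/t,\sqrt F\}$ and $\tau\ceqq1/S$. Then $t-\tau\geq t/2$ and $F\tau\leq S$. By \eqref{eq:Ibound},
\[
I(t-\tau)\leq\Big(\frac85+\sqrt{\frac{16}{15}}\,\Big)S\leq\frac83S .
\]
Integrating \eqref{eq:main} over $[t-\tau,t]$, we obtain
\[
\frac1\tau\int_{t-\tau}^t\|v\|^2\dd t'\leq4S\Big(\frac83S+\frac23S\Big)\leq16S^2 .
\]
So $\|v(t_1)\|\leq4S$ for some $t_1\in[t-\tau,t]$. By \eqref{eq:energy}, $\|v(t)\|\leq\|v(t_1)\|+F\tau\leq5S$. This is \eqref{eq:decay}.

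\emph{Sharpness.} Let $f=0$, and let $v_0$ be the positive multiple of $-(1-r^2)\cos(\pi z)\,x_\h$ with $\|v_0\|_\infty=1$. This field satisfies Assumption \ref{ass:shape}. Take $R,c_0$ from Lemma \ref{lem:power} with $f_0=v_0$, and then $\nu_0,C$ from Proposition \ref{prop:shear}. Suppose that $\nu\leq\nu_0$ and $\mu\leq\rho\nu$.

We have $\Gamma(0)>0$ on $(0,1)^2$, so $\Gamma_-\equiv0$ by \eqref{eq:negative}. By dominated convergence, we can fix $\delta>0$ with $\int b(\Gamma(0)/\delta)\dd\lambda\leq\lambda(R)/8$. The energy identity gives $\int_0^TH\dd t\leq2T+\sqrt T$. Fix $t_0>0$ with $C(2t_0+\sqrt{t_0})\leq\lambda(R)/8$. Then \eqref{eq:shear} yields $\lambda(E_\delta(t_0))\leq\lambda(R)/2$, and \eqref{eq:power} gives
\[
\|v(t_0)\|\geq(v_0,v(t_0))\geq c_1\ceqq\tfrac12c_0\delta\lambda(R).
\]
The constants $t_0$ and $c_1$ depend only on $\rho$.

Now let $t>0$, $\nu t\leq\nu_0t_0$ and $\mu\leq\rho\nu$, and put $\gamma\ceqq t_0/t$. Apply the above with the viscosities $\nu/\gamma$ and $\mu/\gamma$, and rescale by \eqref{eq:scaling}. This produces a solution with viscosities $\nu,\mu$ and $\|v(t)\|\geq c_1t_0/t$. We may thus take $c=t_0\min\{\nu_0,c_1\}$.
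\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:zeroth}}]
By \eqref{eq:scaling} we may assume that $F=1$. Take $R,c_0$ from Lemma \ref{lem:power} and $\nu_0,C$ from Proposition \ref{prop:shear}, and set
\[
\delta\ceqq\frac{c_0\lambda(R)}{24C},\qquad c\ceqq\frac{c_0\delta\lambda(R)}4 .
\]

\emph{Upper bounds.} Averaging \eqref{eq:main} and \eqref{eq:energy} over $[0,T]$ gives
\[
U_T^2\leq\frac83+\frac{4I(0)}T,\qquad\eps_T\leq U_T+\frac{\|v_0\|^2}{2T}.
\]
Since $\sqrt{8/3}<2$, we have $U_T\leq2$ and $\eps_T\leq2$ for large $T$. For such $T$, it follows that $\langle H^2\rangle_T^{1/2}\leq5$.

\emph{Lower bounds.} Let $\eta_T\ceqq\langle\|\Gamma_-\|^2\rangle_T^{1/2}$. By \eqref{eq:negative}, $\eta_T\to0$ as $T\to\infty$. We divide \eqref{eq:shear} by $T$, and use $\sigma\geq c_0$ on $R$, the first bound in \eqref{eq:b} and the Cauchy--Schwarz inequality. This gives
\[
\frac{c_0}{2\delta}\langle\lambda(E_\delta)\rangle_T\leq\frac1T\Big(2+\frac{\|\Gamma_-(0)\|}\delta\Big)+5C\Big(1+\frac{\eta_T}{\delta\sqrt\nu}\Big).
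\]
For large $T$ the right-hand side is at most $6C$. By the choice of $\delta$, we then have $\langle\lambda(E_\delta)\rangle_T\leq\lambda(R)/2$, and \eqref{eq:power} implies
\[
\langle(f,v)\rangle_T\geq2c-\eta_T .
\]
The left-hand side is at most $U_T$, so $U_T\geq2c-\eta_T$. Moreover, $\|v(T)\|\leq5$ for $T\geq2$ by \eqref{eq:decay}. Therefore \eqref{eq:energy} gives
\[
\eps_T\geq\langle(f,v)\rangle_T-\frac{\|v(T)\|^2}{2T}\geq2c-\eta_T-\frac{25}{2T}.
\]
This proves \eqref{eq:zeroth} for large $T$.

If $v_0=0$, then $I(0)=0$ and $\Gamma_-\equiv0$. In that case each largeness condition on $T$ involves only $c$ and $C$.
\end{proof}

\section{The fastest inflow}\label{sec:inflow}

Here we prove Proposition \ref{prop:inflow}. We first compute the pressure, then derive a pointwise inequality for $m$, and finally integrate it. We abbreviate $e\ceqq\overline{u^2}$.

\subsection{The pressure}
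Average the second equation of \eqref{eq:radial} in $z$. As $w$ vanishes on the lids, we get $\partial_r(r\overline u)=0$. The boundary condition at $r=1$ then gives $\overline u=0$. In particular $m\geq0$, and so $I\geq0$.

Integrating by parts in $z$ and using $\partial_zw=-\partial_ru-u/r$, we find
\[
\overline{u\,\partial_ru+w\,\partial_zu}=\overline{2u\,\partial_ru+u^2/r}=\frac1r\partial_r(re).
\]
Both viscous terms in \eqref{eq:radial} have vertical average zero. Hence
\begin{equation}\label{eq:pressure}
\partial_rP=-\frac1r\partial_r(re)+\overline g .
\end{equation}

\subsection{A pointwise inequality}
On compact time intervals, $m$ is a maximum of uniformly Lipschitz functions of $(t,r)$. Thus $m$ and $I$ are locally Lipschitz. For almost every $t$, the derivative $\partial_tm(t,r)$ exists for almost every $r$, and $I'(t)=\int_a^1r^{1/2}\partial_tm\dd r$. Fix such a $t$.

Since $\partial_r^2u(t)$ is bounded, $m(t,r)+Cr^2$ is convex in $r$ for some $C$. Consequently $m(t,\cdot)$ has a second order Taylor expansion at almost every $r$, and we denote the resulting second derivative by $\partial_r^2m$. Furthermore, $\partial_rm$ has bounded variation and the singular part of its derivative is nonnegative. In other words,
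\begin{equation}\label{eq:measure}
\partial_r^2m\dd r\leq\mathrm{d}(\partial_rm)\qquad\text{as measures on }(a,1).
\end{equation}

Let $r\in(a,1)$ be a point at which $\partial_tm$ and $\partial_r^2m$ exist, and choose $\zeta\in[0,1]$ with $m(t,r)=-u(t,r,\zeta)$. The function $m+u(\cdot,\cdot,\zeta)$ is nonnegative and vanishes at $(t,r)$. Therefore, at $(t,r,\zeta)$,
\[
\partial_tu=-\partial_tm,\qquad\partial_ru=-\partial_rm,\qquad\partial_r^2u\geq-\partial_r^2m .
\]
At the same point we have
\[
w\,\partial_zu=0,\qquad\mu\,\partial_z^2u\geq0 .
\]
For $0<\zeta<1$ this holds because $\zeta$ is an interior minimum of $u(t,r,\cdot)$. For $\zeta\in\{0,1\}$ we have $w=0$. If $\mu>0$, then also $\partial_zu=0$ there, and Taylor's formula gives $\partial_z^2u\geq0$.

Inserting these relations and \eqref{eq:pressure} into \eqref{eq:radial}, we conclude that for almost every $r$,
\begin{equation}\label{eq:m}
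\partial_tm-\frac12\partial_r(m^2)+\frac1r\partial_r(re)\leq\nu\LL m+G .
\end{equation}

\subsection{The weighted estimate}
We multiply \eqref{eq:m} by $r^{1/2}$ and integrate over $(a,1)$. Both $m$ and $e$ vanish at the endpoints. If $a=0$, then in addition $m=O(r)$ and $e=O(r^2)$, while $\partial_rm$ is bounded. Hence all integrals below converge, and the axis contributes no boundary terms.

For the Burgers term and the pressure term, integration by parts gives
\begin{align*}
-\frac12\int_a^1r^{1/2}\partial_r(m^2)\dd r&=\frac14\int_a^1r^{-1/2}m^2\dd r,\\
\int_a^1r^{-1/2}\partial_r(re)\dd r&=\frac12\int_a^1r^{-1/2}e\dd r .
\end{align*}

For the viscous term, note that $\partial_rm(a+)\geq0\geq\partial_rm(1-)$, since $m$ is nonnegative and vanishes at the endpoints. Thus, by \eqref{eq:measure},
\[
\int_a^1r^{1/2}\partial_r^2m\dd r\leq\big[r^{1/2}\partial_rm\big]_{a+}^{1-}-\frac12\int_a^1r^{-1/2}\partial_rm\dd r\leq-\frac12\int_a^1r^{-1/2}\partial_rm\dd r .
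\]
It follows that
\[
\int_a^1r^{1/2}\LL m\dd r\leq\frac12\int_a^1r^{-1/2}\partial_rm\dd r-\int_a^1r^{-3/2}m\dd r=-\frac34\int_a^1r^{-3/2}m\dd r\leq0 .
\]
Finally, the Cauchy--Schwarz inequality yields
\[
I^2\leq\int_0^1r^{3/2}\dd r\int_a^1r^{-1/2}m^2\dd r=\frac25\int_a^1r^{-1/2}m^2\dd r .
\]
Together, these estimates prove \eqref{eq:riccati}.

To obtain \eqref{eq:Ibound}, let $t_1>0$ and
\[
J(t)\ceqq\frac8{5(t-t_1)}+\Big(\frac{8\beta}5\Big)^{1/2},\qquad t>t_1 .
\]
Then $J'+\frac58J^2\geq\beta$, so $(I-J)'\leq0$ almost everywhere on $\{I>J\}$. As $I<J$ near $t_1$, we get $I\leq J$ on $(t_1,\infty)$. Letting $t_1\downarrow0$ completes the proof of Proposition \ref{prop:inflow}. \qed

\section{The vertical shear}\label{sec:shear}

We now prove Proposition \ref{prop:shear}. Differentiate \eqref{eq:radial} in $z$, use $\partial_ru+\partial_zw=-u/r$, and divide by $r$. The result is
\begin{equation}\label{eq:Gamma}
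\partial_t\Gamma+u\,\partial_r\Gamma+w\,\partial_z\Gamma=\nu\Big(\partial_r^2+\frac3r\partial_r\Big)\Gamma+\mu\partial_z^2\Gamma+\sigma ,
\end{equation}
with $\Gamma=0$ for $z\in\{0,1\}$ and for $r=1$. By Proposition \ref{prop:wp}, $\Gamma$ is smooth on $[0,1]^2$ for $t>0$ and continuous up to $t=0$. The field $(u,w)$ is tangent to the boundary of the square and is divergence free with respect to $\lambda$.

\subsection{$L^2$-estimate for the negative part}
Multiply \eqref{eq:Gamma} by $-\Gamma_-$ and integrate against $\lambda$. The transport term vanishes, and we obtain
\[
\frac12\frac{\mathrm{d}}{\mathrm{d}t}\|\Gamma_-\|^2+\nu\|\partial_r\Gamma_-\|^2+2\nu\int_0^1\Gamma_-^2(t,0,z)\dd z+\mu\|\partial_z\Gamma_-\|^2=-\int\sigma\,\Gamma_-\dd\lambda\leq0 .
\]
Since $\Gamma_-$ vanishes on the lids, $\|\partial_z\Gamma_-\|\geq\pi\|\Gamma_-\|$. This proves \eqref{eq:negative}.

\subsection{The flux through a thin layer}
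Choose $\nu_0\in(0,1/4)$ so that $R\subset(0,1)\times[\nu_0,1-\nu_0]$, and let $\nu\leq\nu_0$ and $\mu\leq\rho\nu$. Below, constants $C$ depend only on $R$ and $\rho$.

Let $\chi(r,z)\ceqq\chi_1(r)\chi_2(z)$, where $\chi_1,\chi_2\in C_c^\infty((0,1);[0,1])$. We take $\chi_1$ independent of $\nu$ and equal to one on the projection of $R$. We take $\chi_2$ equal to one on $[\nu,1-\nu]$, with $|\chi_2'|\leq C\nu^{-1}$ and $|\chi_2''|\leq C\nu^{-2}$. Then $\chi=1$ on $R$. Define
\[
K\ceqq K_1+K_2,\qquad K_1\ceqq u\,\partial_r\chi+\nu\Big(\partial_r^2\chi-\frac1r\partial_r\chi\Big),\qquad K_2\ceqq w\,\partial_z\chi+\mu\,\partial_z^2\chi .
\]
We claim that
\begin{equation}\label{eq:K}
\|K\|\leq C\nu^{-1/2}H,\qquad\int|K|\dd\lambda\leq CH .
\end{equation}

Clearly $\|K_1\|\leq C(1+\|v\|)$. The function $K_2$ is supported within distance $\nu$ of the lids. Since $w$ vanishes on the lids, in this region
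\[
|w|^2\leq\nu\int_0^1|\partial_zw|^2\dd z\leq2\nu\int_0^1|\nabla_\h v|^2\dd z .
\]
As $\int_0^1|\chi_2'|^2\dd z\leq C\nu^{-1}$ and $\int_0^1|\chi_2''|^2\dd z\leq C\nu^{-3}$, we get
\[
\|K_2\|^2\leq C\|\nabla_\h v\|^2+C\mu^2\nu^{-3}\leq C\nu^{-1}(\D+1).
\]
The support of $K_2$ has measure at most $2\nu$. Therefore $\int|K_2|\dd\lambda\leq\sqrt{2\nu}\,\|K_2\|\leq CH$, and \eqref{eq:K} is proved.

\subsection{Estimate for the set of small shear}
Let $\psi\ceqq b(\Gamma/\delta)$. We use \eqref{eq:Gamma} and the convexity of $b$, and then $\sigma\geq0$, $b'\leq0$ and \eqref{eq:b}. This gives
\[
\partial_t\psi+u\,\partial_r\psi+w\,\partial_z\psi-\nu\Big(\partial_r^2+\frac3r\partial_r\Big)\psi-\mu\partial_z^2\psi\leq\frac\sigma\delta\,b'\Big(\frac\Gamma\delta\Big)\leq-\frac\sigma{2\delta}\mathbf 1_{\{\Gamma\leq\delta\}} .
\]
We multiply by $\chi$, integrate against $\lambda$, and move all spatial derivatives onto $\chi$. Since $\chi$ has compact support and equals one on $R$,
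\[
\frac{\mathrm{d}}{\mathrm{d}t}\int\chi\psi\dd\lambda+\frac1{2\delta}\int_{E_\delta(t)}\sigma\dd\lambda\leq\int\psi K\dd\lambda .
\]
By \eqref{eq:b} and \eqref{eq:K}, the right-hand side is at most
\[
2\int|K|\dd\lambda+\frac1\delta\|\Gamma_-\|\,\|K\|\leq CH\Big(1+\frac{\|\Gamma_-\|}{\delta\sqrt\nu}\Big).
\]
Integrate over $[0,T]$, and note that $\chi\psi(T)$ is nonnegative and is at least $\frac12$ on $E_\delta(T)$. This yields \eqref{eq:shear} and completes the proof of Proposition \ref{prop:shear}. \qed

\section{Proof of the bounds with swirl, rotation and buoyancy}

\begin{proof}[Proof of Theorem \ref{th:full}]
We treat the centrifugal, Coriolis and buoyancy terms as a force in Proposition \ref{prop:inflow}. The first two are controlled by the angular momentum $M\ceqq rs+kr^2/2$.

\emph{The angular momentum.} The azimuthal component of \eqref{eq:full} is
\[
\partial_ts+u\,\partial_rs+w\,\partial_zs+\frac{us}r+ku=\nu\LL s+\mu\partial_z^2s .
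\]
Multiplying by $r$, we obtain
\[
\partial_tM+u\,\partial_rM+w\,\partial_zM=\nu\Big(\partial_r^2-\frac1r\partial_r\Big)M+\mu\partial_z^2M .
\]
Moreover, $\partial_zM=0$ on the lids and $|M|\leq|k|/2$ on the lateral walls.

For $\ell\geq|k|/2$, the functions $\psi\ceqq(\pm M-\ell)_+$ vanish on the lateral walls. We test the equation with $\pm\psi$. The operator $\partial_r^2-r^{-1}\partial_r$ differs from $\Delta_\h$ by $-2r^{-1}\partial_r$, and this term contributes a multiple of $\iint\partial_r(\psi^2)\dd r\dd z=0$. By Poincar\'e's inequality, there is $c_a>0$ such that
\[
\frac{\mathrm{d}}{\mathrm{d}t}\|\psi\|^2\leq-2\nu\|\partial_r\psi\|^2\leq-c_a\nu\|\psi\|^2 .
\]
We use this with $\ell=|k|/2$ and with $\ell=M_0\ceqq\|s(0)\|_\infty+|k|/2$, and find
\begin{equation}\label{eq:M}
\limsup_{t\to\infty}\|M(t)\|\leq\frac{|k|}2,\qquad\sup_{t\geq0}\|M(t)\|_\infty\leq M_0 .
\end{equation}
We also record that $|s|\leq(|M|+|k|/2)/a$.

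\emph{The radial velocity.} Write $P=p(t,r)-\int_0^z\theta\dd z'$. The radial component of \eqref{eq:full} has the form \eqref{eq:radial}, with pressure $p$ and with force
\[
g+\frac{s^2}r+ks+\int_0^z\partial_r\theta\dd z'=g+\frac{M^2}{r^3}-\frac{k^2r}4+\int_0^z\partial_r\theta\dd z' .
\]
The term $k^2r/4$ does not depend on $z$, and $M^2\geq0$. Hence the function $G$ of Proposition \ref{prop:inflow} satisfies
\[
G\leq2F+a^{-3}\,\overline{M^2}+\overline{|\partial_r\theta|},
\]
and \eqref{eq:riccati} gives
\begin{equation}\label{eq:fullriccati}
I'+\frac58I^2+\frac{1-a^2}4\|u\|^2\leq C_a\big(F+\|M\|^2+\|\nabla\theta\|\big).
\end{equation}

\emph{Long-time averages.} Since $Q$ has mean zero, the temperature equation and Poincar\'e's inequality yield
\[
\frac12\frac{\mathrm{d}}{\mathrm{d}t}\|\theta\|^2+\kappa\|\nabla\theta\|^2=(Q,\theta)\leq C_a\|Q\|\,\|\nabla\theta\| .
\]
Thus $\limsup_{T\to\infty}\langle\|\nabla\theta\|\rangle_T\leq C_a\|Q\|/\kappa$. We average \eqref{eq:fullriccati} in time, and use \eqref{eq:M}, the bound on $s$ and $\|v\|^2=\|u\|^2+\|s\|^2$. This proves the first assertion.

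\emph{The unforced case.} If $f=0$ and $\theta=0$, then $\int_a^1r^{1/2}G\dd r\leq C_aM_0^2$. By \eqref{eq:Ibound}, we have $I(t/2)\leq C_a(t^{-1}+M_0)$. Integrating \eqref{eq:fullriccati} over $[t/2,t]$ and using $|s|\leq2M_0/a$, we obtain
\[
\frac2t\int_{t/2}^t\|v\|^2\dd t'\leq C_a(t^{-1}+M_0)^2 .
\]
The Coriolis force does no work, so $\|v\|$ is non-increasing. The second assertion follows.
\end{proof}

\appendix

\section{Smooth radial solutions}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:wp}]
\emph{Reformulation.} To remove the singularity on the axis, we regard $q=u/r$ as a radial function on the unit ball $B\subset\R^4$, and we extend it evenly in $z$. Let $\mathcal M\ceqq B\times(\R/2\mathbb Z)$, with points $(y,z)$. Let $A\ceqq\nu\Delta_y+\mu\partial_z^2$ on $\mathcal M$, with Dirichlet boundary conditions. In view of \eqref{eq:pressure}, the system \eqref{eq:radial} becomes
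\begin{equation}\label{eq:q}
\partial_tq=Aq-N(q)+\overline{N(q)}+g/r,
\end{equation}
where
\[
N(q)\ceqq q^2+q\,y\cdot\nabla_yq+w(q)\,\partial_zq,\qquad w(q)\ceqq-\int_0^z(2q+y\cdot\nabla_yq)\dd z' .
\]
By Assumption \ref{ass:data}, both $g/r$ and $q(0)$ are smooth on $\overline{\mathcal M}$, and $q(0)$ vanishes on $\partial\mathcal M$.

\emph{Local existence and smoothness.} Let $Y\subset L^{12}(\mathcal M)$ be the closed subspace of functions that are radial in $y$, even in $z$, and have vertical average zero. It is invariant under the analytic semigroup $e^{tA}$. Let $X$ be the domain of $(-A)^{3/4}$ in $Y$. Since $\frac32-\frac5{12}>1$, the space $X$ embeds into $C^1(\overline{\mathcal M})$, see \cite[Th.\ 1.6.1]{H81}.

For $q\in X$, the function $w(q)$ is odd and periodic in $z$. Thus $q\mapsto N(q)-\overline{N(q)}$ is a bounded quadratic map from $X$ to $Y$. By \cite[Th.\ 3.3.3, Th.\ 3.3.4]{H81}, equation \eqref{eq:q} has a maximal solution $q\in C([0,T_*);X)$, and $T_*<\infty$ is possible only if $\|q\|_X$ is unbounded.

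The nonlinearity is bounded on compact time intervals. Parabolic $L^p$-estimates therefore show that $\nabla q$ is H\"older continuous in space and time for $t>0$. The map $N$ loses only one derivative in parabolic H\"older spaces. Repeated use of the Schauder estimates \cite[Ch.\ IV]{LSU68} then shows that $q$ is smooth on $(0,T_*)\times\overline{\mathcal M}$.

\emph{Global existence.} Suppose that $T_*<\infty$. The function $\Gamma=\partial_zq$ vanishes on $\partial\mathcal M$ and satisfies
\[
\partial_t\Gamma+q\,y\cdot\nabla_y\Gamma+w(q)\,\partial_z\Gamma=A\Gamma+\partial_zg/r .
\]
By the maximum principle, $\Gamma$ is bounded on $[0,T_*)$. Since $\overline q=0$, so is $q$. It follows that $\|N(q)\|_\infty\leq C(1+\|q\|_X)$ on $[0,T_*)$, and Duhamel's formula gives
\[
\|q(t)\|_X\leq C+C\int_0^t(t-t')^{-3/4}\big(1+\|q(t')\|_X\big)\dd t' .
\]
The singular Gr\"onwall lemma \cite[Lem.\ 7.1.1]{H81} bounds $\|q\|_X$ on $[0,T_*)$. This is a contradiction, so $T_*=\infty$.

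Now put $v(t,x_\h,z)\ceqq q(t,(x_\h,0,0),z)\,x_\h$ and $w\ceqq w(q)$, and define $P$ by \eqref{eq:pressure}. These functions solve \eqref{eq:PE} and \eqref{eq:bc}. By maximal $L^2$-regularity, $\partial_tq$ and $\nabla^2q$ belong to $L^2((0,T)\times\mathcal M)$ for every $T$. We have $|\partial_tv|=r|\partial_tq|$ and $|\nabla^2v|\leq C(r|\nabla^2q|+|\nabla q|)$, where $\nabla q$ is bounded on $[0,T]$. As the radial measure on $B$ is a multiple of $r^3\dd r$, it follows that $v$ is a strong solution.

\emph{Uniqueness.} Let $V$ be the difference between any strong solution and $v$. Its vertical velocity is bounded in $L^2$ by $\sqrt2\,\|\nabla_\h V\|$. Testing the equation for $V$ with $V$, we get
\[
\frac12\frac{\mathrm{d}}{\mathrm{d}t}\|V\|^2+\nu\|\nabla_\h V\|^2\leq\|\nabla_\h v\|_\infty\|V\|^2+\sqrt2\,\|\partial_zv\|_\infty\|\nabla_\h V\|\,\|V\| .
\]
Since $\nabla v$ is bounded on bounded time intervals, the inequalities of Young and Gr\"onwall give $V=0$.
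\end{proof}

\begin{thebibliography}{99}

\bibitem{AD26}
\emph{Anomalous dissipation in a boundary-driven incompressible fluid}, preprint, arXiv:2612.20071, 2026.

\bibitem{AG01}
P.~Az\'erad and F.~Guill\'en, \emph{Mathematical justification of the hydrostatic approximation in the primitive equations of geophysical fluid dynamics}, SIAM J. Math. Anal. \textbf{33} (2001), 847--859.

\bibitem{BK21}
A.~Boritchev and S.~Kuksin, \emph{One-Dimensional Turbulence and the Stochastic Burgers Equation}, Amer. Math. Soc., 2021.

\bibitem{BMT23}
D.~W.~Boutros, S.~Markfelder and E.~S.~Titi, \emph{On energy conservation for the hydrostatic Euler equations: an Onsager conjecture}, Calc. Var. Partial Differential Equations \textbf{62} (2023), arXiv:2208.08334.

\bibitem{BD23}
E.~Bru\`e and C.~De~Lellis, \emph{Anomalous dissipation for the forced 3D Navier--Stokes equations}, Comm. Math. Phys. \textbf{400} (2023), 1507--1533.

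\bibitem{CINT15}
C.~Cao, S.~Ibrahim, K.~Nakanishi and E.~S.~Titi, \emph{Finite-time blowup for the inviscid primitive equations of oceanic and atmospheric dynamics}, Comm. Math. Phys. \textbf{337} (2015), 473--482.

\bibitem{CT07}
C.~Cao and E.~S.~Titi, \emph{Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics}, Ann. of Math. \textbf{166} (2007), 245--267.

\bibitem{C23}
A.~Cheskidov, \emph{Dissipation anomaly and anomalous dissipation in incompressible fluid flows}, preprint, arXiv:2311.04182.

\bibitem{CF09}
A.~Cheskidov and S.~Friedlander, \emph{The vanishing viscosity limit for a dyadic model}, Phys. D \textbf{238} (2009), 783--787.

\bibitem{CP26}
A.~Cheskidov and Q.~Peng, \emph{Anomalous dissipation at Onsager-critical regularity}, preprint, arXiv:2512.24568.

\bibitem{CM17}
E.~Chiodaroli and M.~Mich\'alek, \emph{Existence and non-uniqueness of global weak solutions to inviscid primitive and Boussinesq equations}, Comm. Math. Phys. \textbf{353} (2017), 1201--1216.

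\bibitem{CE98}
A.~Constantin and J.~Escher, \emph{Wave breaking for nonlinear nonlocal shallow water equations}, Acta Math. \textbf{181} (1998), 229--243.

\bibitem{DC92}
C.~R.~Doering and P.~Constantin, \emph{Energy dissipation in shear driven turbulence}, Phys. Rev. Lett. \textbf{69} (1992), 1648--1651.

\bibitem{DF02}
C.~R.~Doering and C.~Foias, \emph{Energy dissipation in body-forced turbulence}, J. Fluid Mech. \textbf{467} (2002), 289--306.

\bibitem{F95}
U.~Frisch, \emph{Turbulence: The Legacy of A.~N.~Kolmogorov}, Cambridge Univ. Press, 1995.

\bibitem{H81}
D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{KZ07}
I.~Kukavica and M.~Ziane, \emph{On the regularity of the primitive equations of the ocean}, Nonlinearity \textbf{20} (2007), 2739--2753.

\bibitem{LSU68}
O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'ceva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

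\bibitem{L26}
C.~Li, \emph{An annular spiral construction for anomalous dissipation in the forced Navier--Stokes equations}, preprint, arXiv:2611.29458.

\bibitem{LT19}
J.~Li and E.~S.~Titi, \emph{The primitive equations as the small aspect ratio limit of the Navier--Stokes equations: rigorous justification of the hydrostatic approximation}, J. Math. Pures Appl. \textbf{124} (2019), 30--58.

\bibitem{LTW92}
J.-L.~Lions, R.~Temam and S.~Wang, \emph{On the equations of the large-scale ocean}, Nonlinearity \textbf{5} (1992), 1007--1053.

\bibitem{M68}
C.~S.~Morawetz, \emph{Time decay for the nonlinear Klein--Gordon equation}, Proc. Roy. Soc. London Ser. A \textbf{306} (1968), 291--296.

\bibitem{O57}
O.~A.~Oleinik, \emph{Discontinuous solutions of non-linear differential equations}, Uspekhi Mat. Nauk \textbf{12} (1957), 3--73.

\bibitem{P26}
B.~Protas, \emph{Extreme flows: where physics meets mathematically rigorous bounds}, preprint, arXiv:2608.04859.

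\bibitem{SS00}
L.~Skrbek and S.~R.~Stalp, \emph{On the decay of homogeneous isotropic turbulence}, Phys. Fluids \textbf{12} (2000), 1997--2019.

\bibitem{T35}
G.~I.~Taylor, \emph{Statistical theory of turbulence}, Proc. Roy. Soc. London Ser. A \textbf{151} (1935), 421--444.

\bibitem{UY68}
M.~R.~Ukhovskii and V.~I.~Yudovich, \emph{Axially symmetric flows of ideal and viscous fluids filling the whole space}, J. Appl. Math. Mech. \textbf{32} (1968), 52--61.

\bibitem{W15}
T.~K.~Wong, \emph{Blowup of solutions of the hydrostatic Euler equations}, Proc. Amer. Math. Soc. \textbf{143} (2015), 1119--1125.

\end{thebibliography}

\end{document}
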